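\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathrm{Clif}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fix}{Fix}
\numberwithin{equation}{section}

\title{\bf\Large A short proof of the unknottedness of\\ real Lagrangian tori in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kim's theorem that the monotone $S^2\times S^2$ contains only one real Lagrangian torus up to Hamiltonian isotopy. The proof uses Gromov's 1985 results on $S^2\times S^2$ and Moser's trick. It needs neither neck-stretching nor the Cieliebak--Schwingenheuer criterion, and it brings the antisymplectic involution itself into standard form.
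\end{abstract}

\section{Introduction}

Let $(M,\Omega)$ be a symplectic manifold. A diffeomorphism $R$ of $M$ with $R^2=\id$ and $R^*\Omega=-\Omega$ is an \emph{antisymplectic involution}. When its fixed point set $\Fix(R)$ is nonempty, it is a Lagrangian submanifold, and the Lagrangians arising in this way are called \emph{real}.

The \emph{Lagrangian knot problem}, which goes back to Arnold \cite{Arnold}, is to decide when two Lagrangians are isotopic. Much is known for $Q=S^2\times S^2$ with the monotone form $\Omega=\omega\oplus\omega$, where $\omega$ is the round area form. Lagrangian spheres in $Q$ form a single Hamiltonian isotopy class by Hind \cite{Hind}, and Lagrangian tori form a single Lagrangian isotopy class by Dimitroglou Rizell--Goodman--Ivrii \cite{DGI}. On the other hand, monotone tori in $Q$ fall into infinitely many Hamiltonian isotopy classes, as Vianna \cite{Vianna} showed.

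Real tori behave differently. We write $S^2=\C\cup\{\infty\}$, with the stereographic coordinate chosen so that the equator is $\R\cup\{\infty\}$. The manifold $Q$ carries the two antisymplectic involutions
$$
R_{\Cl}(z,w)=(\bar z,\bar w),\qquad R_{\overline\Delta}(z,w)=(\bar w,\bar z).
$$
The first fixes the product of the equators, which is the \emph{Clifford torus} $\mathbb{T}_{\Cl}$. The second fixes the sphere $\{(z,\bar z)\}$, which is the antidiagonal up to a rotation of one factor. Our aim is a short proof of the following result.

\begin{maintheorem}[Kim \cite{Kim}]
If $L\subset S^2\times S^2$ is a real Lagrangian torus, then $L$ and $\mathbb{T}_{\Cl}$ are Hamiltonian isotopic.
\end{maintheorem}

The argument gives a stronger statement at no extra cost. It includes the classification of all real Lagrangians in $Q$, which is \cite[Theorem~A]{Kim}.

\begin{TheoremA}\label{thm:A}
Let $R$ be an antisymplectic involution of $S^2\times S^2$ having a fixed point. Then there is a Hamiltonian diffeomorphism $\phi$ such that $\phi\circ R\circ\phi^{-1}$ equals $R_{\Cl}$ or $R_{\overline\Delta}$.
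\end{TheoremA}

The proof in \cite{Kim} first finds a holomorphic sphere disjoint from $L$. This takes neck-stretching along $L$, SFT compactness, an index analysis of the limit buildings, and equivariant transversality for holomorphic planes. The sphere and its mirror image are then fed into the criterion of Cieliebak--Schwingenheuer \cite{CS}, which rests on symplectic inflation. None of these steps occurs below.

Instead, we take any almost complex structure $J$ that is compatible with $\Omega$ and reversed by $R$, and use Gromov's two foliations by $J$-holomorphic spheres as a coordinate grid on $Q$. As axes we take the two leaves through one point of $L$. On each axis $R$ is an antiholomorphic involution with a fixed point, so it is complex conjugation in a suitable parameter. Since $R$ respects the grid, it is then $R_{\Cl}$ in these coordinates. Moser's trick makes the coordinates symplectic without changing the formula for $R$.

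The scheme of foliations followed by Moser's trick is due to Gromov \cite{Gromov}. The closest earlier work is that of Kim--Moon \cite{KM}, who carried it out equivariantly when $\Fix(R)$ is a sphere and proved that case of Theorem~\ref{thm:A}. Our last step is the same as theirs. They parametrize both leaf spaces by $\Fix(R)$, which meets each leaf once. A torus does not have this property, and the two axes above take its place. That a leaf through a fixed point is invariant was observed in \cite[Section~3]{Kim} and by Smirnov \cite{Smirnov}. Smirnov also uses invariant foliations to build equivariant diffeomorphisms for a free involution.

Another route to these statements is implicit in the classification of real rational symplectic $4$-manifolds announced by Kharlamov--Shevchishin \cite{KS}; see \cite[Section~1]{Smirnov} and \cite[Remark~1.1]{KM}. It passes through the existence of an equivariant K\"ahler structure and the list of real forms of the quadric, neither of which we need. What we contribute is thus the direct proof for tori. For the present state of the classification of antisymplectic involutions, see Brendel--Kim--Moon \cite{BKM}.

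Section~\ref{sec:structure} states the two theorems of Gromov that we quote and sets up the coordinates. Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:A} and the Main Theorem.

\section{Structural results for $S^2\times S^2$}\label{sec:structure}

We scale $\omega$ to have total area $1$. The classes $A_1=[S^2\times\{\pt\}]$ and $A_2=[\{\pt\}\times S^2]$ form a basis of $H_2(Q;\Z)$. Complex conjugation on $S^2$ is denoted by $c$.

\subsection{Gromov's theorems}

The following two results are the only facts from the theory of holomorphic curves that we use. Neither involves a Lagrangian or an involution. For the first, see \cite[2.4.$A_1$]{Gromov} or \cite[Section~9.4]{MS}. For the second, see \cite[0.3.C]{Gromov} or \cite[Section~9.5]{MS}.

\begin{theorem}[Gromov]\label{thm:foliation}
Let $J$ be an $\Omega$-compatible almost complex structure on $Q$. For $i=1,2$, the $J$-holomorphic spheres $u\colon S^2\to Q$ in the class $A_i$ are embeddings, and their images are the leaves of a smooth foliation $\F_i$ of $Q$. Each leaf of $\F_1$ meets each leaf of $\F_2$ in exactly one point, and does so transversely.
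\end{theorem}

\begin{theorem}[Gromov]\label{thm:connected}
A symplectomorphism of $(Q,\Omega)$ that acts trivially on $H_2(Q;\Z)$ is isotopic to the identity through symplectomorphisms. Since $H^1(Q;\R)=0$, it is Hamiltonian.
\end{theorem}

We write $F_i(x)$ for the leaf of $\F_i$ through $x\in Q$.

\subsection{Coordinates from the foliations}

Let $J$ be compatible with $\Omega$, and let $u_1,u_2$ be $J$-holomorphic spheres in the classes $A_1,A_2$. By Theorem~\ref{thm:foliation}, the conditions
\begin{equation}\label{eq:coordinates}
u_1(f_1(x))\in F_2(x),\qquad u_2(f_2(x))\in F_1(x)
\end{equation}
determine maps $f_1,f_2\colon Q\to S^2$. The next lemma is standard, compare the proof of \cite[Theorem~9.4.7]{MS}.

\begin{lemma}\label{lem:coordinates}
The map $\Phi=(f_1,f_2)\colon Q\to Q$ is a diffeomorphism acting trivially on $H_2(Q;\Z)$, and $\Phi^*\Omega(v,Jv)>0$ for every tangent vector $v\neq0$.
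\end{lemma}

\begin{proof}
The only preimage of $(z,w)$ is the intersection point of $F_2(u_1(z))$ and $F_1(u_2(w))$, so $\Phi$ is bijective. Split $TQ=E_1\oplus E_2$, where $E_i=T\F_i$. Both summands are $J$-invariant, and we orient them by $J$.

The map $f_1$ is constant on the leaves of $\F_2$. On a small neighborhood of $x$ in the transversal $F_1(x)$, the map $u_1\circ f_1$ is the holonomy of $\F_2$ along a path in $F_2(x)$ from $x$ to $u_1(f_1(x))$. Hence $f_1$ is smooth, and $df_1$ vanishes on $E_2$ and is a fiberwise isomorphism on $E_1$. This isomorphism preserves orientation along $u_1$, because $f_1\circ u_1=\id$. As $Q$ is connected, it preserves orientation everywhere. The same holds with the indices exchanged.

It follows that $d\Phi$ is invertible, so $\Phi$ is a diffeomorphism. It also follows that for $v=v_1+v_2\ne0$ with $v_i\in E_i$,
$$
\Phi^*\Omega(v,Jv)=f_1^*\omega(v_1,Jv_1)+f_2^*\omega(v_2,Jv_2)>0 .
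$$
Finally, $\Phi\circ u_1=(\id,\mathrm{const})$ and $\Phi\circ u_2=(\mathrm{const},\id)$, whence $\Phi_*A_i=A_i$.
\end{proof}

\subsection{Antisymplectic involutions and the foliations}

The next lemma combines two known observations, see \cite[Proposition~1.1]{Welschinger} and \cite[Section~2.1]{Kim}. We include the proof.

\begin{lemma}\label{lem:invariant}
For every antisymplectic involution $R$ of $Q$ there is a compatible $J$ with $dR\circ J=-J\circ dR$. For such a $J$, the involution $R$ either preserves both foliations $\F_1$ and $\F_2$ or exchanges them.
\end{lemma}

\begin{proof}
Choose an $R$-invariant Riemannian metric $g$ and write $\Omega=g(K\cdot,\cdot)$. The endomorphism $K$ is invertible and skew-adjoint, and it anticommutes with $dR$. Then $J=K(-K^2)^{-1/2}$ is a compatible almost complex structure that anticommutes with $dR$.

Since $R^*(\Omega^2)=\Omega^2$, the map $R$ preserves intersection numbers. So the class $-R_*A_i=mA_1+nA_2$ has self-intersection $2mn=0$ and area $m+n=1$. Thus the bijection $-R_*$ permutes $A_1$ and $A_2$. If $u$ is a $J$-holomorphic sphere, then $R\circ u\circ c$ is a $J$-holomorphic sphere in the class $-R_*[u]$. The second assertion follows.
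\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Fix an antisymplectic involution $R$ of $Q$, a point $p\in\Fix(R)$, and $J$ as in Lemma~\ref{lem:invariant}. We first choose the axes of the coordinates.

\begin{lemma}\label{lem:axes}
The spheres $u_1,u_2$ in \eqref{eq:coordinates} can be chosen so that $\Phi\circ R=R_0\circ\Phi$, where $R_0=R_{\Cl}$ or $R_0=R_{\overline\Delta}$.
\end{lemma}

\begin{proof}
Suppose that $R$ preserves both foliations. Then the leaf $F_i(p)$ is $R$-invariant. Parametrize it by a $J$-holomorphic sphere $u_i$ with $u_i(\infty)=p$. The map $u_i^{-1}\circ R\circ u_i$ is an antiholomorphic involution of $S^2$ fixing $\infty$, so it has the form $z\mapsto a\bar z+b$. It exchanges $0$ and $b$, and therefore fixes $b/2$. Precomposing $u_i$ with the translation by $b/2$, we may assume that $b=0$. Now $|a|=1$, and precomposing with $z\mapsto\sqrt a\,z$ makes $a=1$. Thus
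$$
R\circ u_i=u_i\circ c,\qquad i=1,2.
$$
Applying $R$ to \eqref{eq:coordinates} gives
$$
u_1\big(\overline{f_1(x)}\big)\in F_2(Rx),\qquad u_2\big(\overline{f_2(x)}\big)\in F_1(Rx).
$$
This says that $f_i(Rx)=\overline{f_i(x)}$ for $i=1,2$, that is, $\Phi\circ R=R_{\Cl}\circ\Phi$.

Suppose that $R$ exchanges the foliations. Choose any $u_1$ and put $u_2=R\circ u_1\circ c$, so that $R\circ u_1=u_2\circ c$ and $R\circ u_2=u_1\circ c$. Applying $R$ to \eqref{eq:coordinates} now gives $f_2(Rx)=\overline{f_1(x)}$ and $f_1(Rx)=\overline{f_2(x)}$, that is, $\Phi\circ R=R_{\overline\Delta}\circ\Phi$.
\end{proof}

It remains to make $\Phi$ symplectic by Moser's trick \cite{Moser}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\Phi$ and $R_0$ from Lemma~\ref{lem:axes}, and set
$$
\Omega_t=(1-t)\,\Omega+t\,\Phi^*\Omega,\qquad t\in[0,1].
$$
By Lemma~\ref{lem:coordinates}, these closed forms are cohomologous and satisfy $\Omega_t(v,Jv)>0$ for $v\neq0$. In particular they are symplectic. Since $R^*\Phi^*\Omega=\Phi^*R_0^*\Omega=-\Phi^*\Omega$, we also have $R^*\Omega_t=-\Omega_t$.

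Write $\Phi^*\Omega-\Omega=d\beta$. The form $\frac12(\beta-R^*\beta)$ has the same differential as $\beta$, so we may assume that $R^*\beta=-\beta$. Define the vector field $X_t$ by
$$
\Omega_t(X_t,\cdot)=-\beta .
$$
As $R$ reverses the signs of both $\Omega_t$ and $\beta$, it preserves $X_t$. Hence the isotopy $\psi_t$ generated by $X_t$, with $\psi_0=\id$, commutes with $R$. Moreover,
$$
\frac{d}{dt}\,\psi_t^*\Omega_t=\psi_t^*\big(d\beta+d(\iota_{X_t}\Omega_t)\big)=0,
$$
so $\psi_1^*\Phi^*\Omega=\Omega$. Therefore $\phi=\Phi\circ\psi_1$ is a symplectomorphism with $\phi\circ R=R_0\circ\phi$. Both $\Phi$ and $\psi_1$ act trivially on $H_2(Q;\Z)$, so $\phi$ is Hamiltonian by Theorem~\ref{thm:connected}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $L=\Fix(R)$ be a torus. The Hamiltonian diffeomorphism $\phi$ of Theorem~\ref{thm:A} maps $L$ onto $\Fix(R_{\Cl})$ or onto $\Fix(R_{\overline\Delta})$. The latter is a sphere, so $\phi(L)=\Fix(R_{\Cl})=\mathbb{T}_{\Cl}$.
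\end{proof}

\begin{remark}
Lemma~\ref{lem:axes} also explains why no neck-stretching is needed. When $L$ is a torus, it gives $L=\Phi^{-1}(\mathbb{T}_{\Cl})$. So for each $w$ off the equator, the leaf $f_2^{-1}(w)$ is a $J$-holomorphic sphere in the class $A_1$ that misses $L$. Such spheres thus exist for \emph{every} compatible $J$ reversed by $R$, while the SFT argument in \cite[Section~2.3]{Kim} serves to produce one for \emph{some} such $J$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold, First steps in symplectic topology, \emph{Russian Math. Surveys} 41 (1986), no.~6, 1--21.

\bibitem{BKM}
J.~Brendel, J.~Kim, and J.~Moon, Homological actions of anti-symplectic involutions on toric del Pezzo surfaces, arXiv:2612.07205.

\bibitem{CS}
K.~Cieliebak and M.~Schwingenheuer, Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$, \emph{Pacific J. Math.} 299 (2019), 427--468.

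\bibitem{DGI}
G.~Dimitroglou Rizell, E.~Goodman, and A.~Ivrii, Lagrangian isotopy of tori in $S^2\times S^2$ and $\C P^2$, \emph{Geom. Funct. Anal.} 26 (2016), 1297--1358.

\bibitem{Gromov}
M.~Gromov, Pseudo holomorphic curves in symplectic manifolds, \emph{Invent. Math.} 82 (1985), 307--347.

\bibitem{Hind}
R.~Hind, Lagrangian spheres in $S^2\times S^2$, \emph{Geom. Funct. Anal.} 14 (2004), 303--318.

\bibitem{KS}
V.~Kharlamov and V.~Shevchishin, Anti-symplectic involutions on rational symplectic 4-manifolds, arXiv:2005.03142.

\bibitem{Kim}
J.~Kim, Unknottedness of real Lagrangian tori in $S^2\times S^2$, arXiv:2003.04528.

\bibitem{KM}
J.~Kim and J.~Moon, Anti-symplectic involutions for Lagrangian spheres in a symplectic quadric surface, arXiv:2104.10007.

\bibitem{MS}
D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

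\bibitem{Moser}
J.~Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.

\bibitem{Smirnov}
G.~Smirnov, Infinitely many non-isotopic real symplectic forms on $S^2\times S^2$, arXiv:2008.10412.

\bibitem{Vianna}
R.~Vianna, Infinitely many monotone Lagrangian tori in del Pezzo surfaces, \emph{Selecta Math.} 23 (2017), 1955--1996.

\bibitem{Welschinger}
J.-Y. Welschinger, Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry, \emph{Invent. Math.} 162 (2005), 195--234.

\end{thebibliography}

\end{document}
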